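# Almost Global Reduced Attitude Formation with Directed and Time-Varying Ring Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the repulsive reduced attitude protocol of Song, Markdahl, Zhang, Hu and Hong, whose convergence on a directed ring was known only locally. We prove almost global convergence for every group size, on every sphere of dimension at least two. For an even ring, the antipodal formation is reached exponentially from almost all initial states under arbitrary bounded, time-varying, non-reciprocal gains that are uniformly strongly connected. For an odd ring, the cyclic formation is almost globally asymptotically stable if and only if it is invariant, and the limiting formation is also determined for unequal constant gains. The exceptional initial states satisfy sharp dimension bounds. Moreover, on the 2-sphere the result for even rings extends to paths and the three-leaf star, and to no other connected bipartite graph.

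## 1. Introduction

Coordination on compact manifolds differs from coordination in Euclidean space in that local convergence says little about global behaviour. A basic instance is the control of reduced attitudes, that is, of pointing directions on the 2-sphere. Topology rules out global stabilization by continuous time-invariant feedback, so the natural goal is convergence from almost all initial states.

Song, Markdahl, Zhang, Hu and Hong [15] showed that repulsion between neighbours on a ring of $n$ agents produces an antipodal formation when $n$ is even and an equidistant cyclic formation when $n$ is odd. On the undirected ring they showed that all other equilibria are unstable. On the directed ring they obtained convergence when all neighbours start more than $\pi-2\pi/n$ apart ($n$ even) or more than $\max\{\pi-3\pi/n,\pi/2\}$ apart ($n$ odd).

Later work divides along the same line. For constant symmetric gains, almost global consensus on spheres holds on every connected graph [9], and there is a counterpart for antipodal formations [11]. For directed or switching graphs, convergence is known from initial states in an open hemisphere [6,16,17]. For a discrete-time version of the protocol, Sidorenko and Thunberg [14] recently found strongly connected digraphs on which almost global consensus fails, and they ask which conditions on directed weights guarantee it. This raises the question of whether a ring needs any symmetry or constancy of its gains, and whether rings are special in this respect.

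This paper answers both parts for uniformly strongly connected gains. An even ring needs no further condition (Theorem 4.3). On the 2-sphere, the only other bipartite graphs with this property are paths and the three-leaf star (Theorem 4.4). An odd ring needs only that the gains leave the desired formation invariant (Theorem 5.3 and Corollary 5.4). In particular, both formations of [15] are almost globally asymptotically stable on the directed ring.

The proofs differ from the gradient arguments in [9,11] in two ways. (i) In the even case no Lyapunov function is used. We show that every trajectory flattens onto a great circle, and then compare pairs of trajectories. The first step builds on the sign structure of cyclic tridiagonal systems [2,8] and on the idea of Floquet bundles [4]. (ii) In the odd case the flow is not a gradient flow, but it becomes a descent method in a suitable rotating frame. For directed rings on the circle, where almost global convergence generally fails, see [3,13].

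Section 2 collects preliminaries and Section 3 formulates the problem. Sections 4 and 5 treat the antipodal and cyclic formations. Examples and conclusions follow in Sections 6 and 7, and the Appendix contains the remaining proofs.

## 2. Notations and preliminaries

Let $\mathcal S^d\subset\mathbb R^{d+1}$ be the unit sphere, with $d\ge2$ throughout. Reduced attitudes correspond to $d=2$. Inequalities between vectors are componentwise, $\mathbf 1$ is the vector of ones, and $\dim_H$ is Hausdorff dimension. The positive constants $C$ and $\gamma$ may change from line to line.

Call a measurable matrix function $K:[0,\infty)\to\mathbb R^{N\times N}$ *uniformly cooperative*, with constants $M,T,\varepsilon>0$, if the following hold:

- $|K_{ij}|\le M$, and $K_{ij}\ge0$ for $i\ne j$;
- for every $t\ge0$, the arcs $(i,j)$ with $i\neq j$ and $\int_t^{t+T}K_{ij}\ge\varepsilon$ form a strongly connected digraph.

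The next two lemmas are standard in substance (compare [12] and [10, Ch. 15]). Their proofs are in the Appendix.

**Lemma 2.1.** *Let $K$ be uniformly cooperative, and let $h>0$ solve $\dot h=Kh$, $h(0)=\mathbf 1$. There is a positive solution $v$ of $\dot v=-K^Tv$ with $\mathbf 1^Tv(0)=1$ such that*

$$v_i(t)\ge\kappa\,\mathbf 1^Tv(t),\qquad \Big|\frac{z_i(t)}{h_i(t)}-v(0)^Tz(0)\Big|\le Ce^{-\gamma t}\|z(0)\|$$

*for all $i$, $t$ and all solutions of $\dot z=Kz$. The constants $\kappa,C,\gamma>0$ depend only on $N,M,T,\varepsilon$. In particular, if $v(0)^Tz(0)=0$, then $\|v(t)\|\,\|z(t)\|\le Ce^{-\gamma t}\|z(0)\|$.*

A *limit direction* of a set $\mathcal B$ at $p$ is a limit of vectors $(p_k-p)/\|p_k-p\|$ with $p_k\in\mathcal B\setminus\{p\}$ and $p_k\to p$. We say that $\mathcal B$ *avoids $m$ directions* at $p$ if some $m$-dimensional subspace of the tangent space contains no limit direction. Diffeomorphisms preserve this property.

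**Lemma 2.2.** *If a subset $\mathcal B$ of an $N$-dimensional manifold avoids $m$ directions at each of its points, then $\dim_H\mathcal B\le N-m$.*

## 3. Problem formulation and control design

### 3.1 Intrinsic formations with non-reciprocal gains

The agents $1,\dots,n$ have states $\Gamma_i\in\mathcal S^d$. A connected undirected graph $\mathcal G$ lists the available links. Agent $i$ applies a gain $a_{ij}(t)\ge0$ to agent $j$, with $a_{ij}=0$ unless $\{i,j\}$ is an edge. No relation between $a_{ij}$ and $a_{ji}$ is imposed.

**Assumption 3.1.** The matrix $[a_{ij}(t)]$ is uniformly cooperative. Such gains are called *admissible*.

On a ring ($n\ge3$, indices modulo $n$) we write $a_i=a_{i,i+1}$ and $b_i=a_{i,i-1}$. The directed ring of [15] is $a_i=1$, $b_i=0$, and the undirected ring is $a_i=b_i=1$.

If $\mathcal G$ is bipartite, the *antipodal formation* $\mathcal M_e$ consists of the states in which all neighbours are antipodal. If $\mathcal G$ is an odd ring, the *cyclic formation* $\mathcal M_o$ consists of the states on a great circle in which each $\Gamma_{i+1}$ is obtained from $\Gamma_i$ by turning through $\pi-\pi/n$ in a fixed sense. A formation is *almost globally asymptotically stable* if it is uniformly Lyapunov stable and attracts almost every initial state.

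### 3.2 Control design and closed-loop system

For $d=2$, the control is the angular velocity $\omega_i=-\sum_ja_{ij}(t)\,\Gamma_i\times\Gamma_j$, and $\dot\Gamma_i=\omega_i\times\Gamma_i$. The closed-loop system, which makes sense for all $d$, is

$$\dot\Gamma_i=-(I-\Gamma_i\Gamma_i^T)\sum_ja_{ij}(t)\Gamma_j .\tag{1}$$

Its time-$t$ maps are diffeomorphisms of $(\mathcal S^d)^n$.

If $\mathcal G$ is bipartite, let $x_i=\Gamma_i$ on one side and $x_i=-\Gamma_i$ on the other. On any ring, let $x_i=(-1)^i\Gamma_i$ for $i\in\mathbb Z$, so that $x_{i+n}=(-1)^nx_i$. Let $X$ be the matrix with rows $x_1^T,\dots,x_n^T$, and let $P_i=I-x_ix_i^T$. Then (1) becomes $\dot x_i=P_i\sum_jA_{ij}x_j$, or

$$\dot X=(A(t)-\Lambda(t))X,\qquad \Lambda=\operatorname{diag}(\lambda_i),\qquad \lambda_i=\sum_jA_{ij}\,x_i^Tx_j .\tag{2}$$

Here $A=[a_{ij}]$, except that on an odd ring the entries $A_{1n}$ and $A_{n1}$ change sign. In the bipartite case, $\mathcal M_e$ becomes the consensus set $x_1=\dots=x_n$.

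The following lemma, proved in the Appendix, shows that every trajectory approaches a fixed great circle.

**Lemma 3.2.** *Let $\mathcal G$ be a ring, a path or the three-leaf star $K_{1,3}$, with admissible gains. For every trajectory of (2) there are a subspace $\mathcal N\subset\mathbb R^{d+1}$ with $\dim\mathcal N\ge d-1$ and constants $C,\gamma$ such that*

$$\|X(t)\eta\|\le Ce^{-\gamma t}\|\eta\|\qquad\text{for all }\eta\in\mathcal N,\ t\ge0.$$

## 4. Antipodal formation

In this section $\mathcal G$ is bipartite and the gains are admissible. Along any trajectory, $A-\Lambda$ is uniformly cooperative with constants independent of the trajectory. Let $v$ be the associated solution from Lemma 2.1. Then $v^TX$ is constant in time. Since $(A-\Lambda)\mathbf 1\ge0$, we also have $\mathbf 1^Tv(t)\le1$.

We first give a convergence criterion. It is a form of the hemisphere and lifting arguments in [6,16].

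**Lemma 4.1.** *The set $\mathcal M_e$ is uniformly stable. For any trajectory the following are equivalent:*

*(a) it approaches $\mathcal M_e$;*

*(b) at some time all $x_i$ lie in one open hemisphere;*

*(c) $v^TX\ne0$;*

*(d) it converges exponentially to a point of $\mathcal M_e$.*

*Proof.* The transition matrix $\Phi$ of $A-\Lambda$ satisfies $\Phi\ge0$ and $\Phi\mathbf 1\ge\mathbf 1$ forward in time. Hence the condition $X\eta\ge\beta\mathbf 1$ is forward invariant for $\beta>0$, which gives stability. Clearly (d) implies (a), and (a) implies (b). Since $v>0$, (b) implies (c). Finally, $x_i/h_i$ converges exponentially to $X(0)^Tv(0)$ by Lemma 2.1. If this vector is nonzero, normalizing gives (d). ∎

Call a trajectory *exceptional* if these conditions fail. The next lemma is the key step: an exceptional trajectory cannot be pushed off its great circle and remain exceptional.

**Lemma 4.2.** *Let $X$ be an exceptional trajectory, and let $\mathcal N$ be as in Lemma 3.2. For all sufficiently large $t_0$, there is no unit vector $\eta\in\mathcal N$ and exceptional trajectory $X'\ne X$ such that*

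$$\eta^T(x_i'-x_i)\ge\tfrac12\|x_i'-x_i\|\quad\text{for all } i \text{ at time }t_0.\tag{3}$$

*Proof.* Suppose that (3) holds, and let $\Lambda'$ and $v'$ belong to $X'$. Put

$$u=X\eta,\qquad \bar u=\max_i|u_i|,\qquad r_i=\|x_i'-x_i\|,\qquad \bar r=\max_ir_i .$$

Then $|\lambda_i'-\lambda_i|\le\ell\bar r$ with $\ell=2nM$. Since $x_i$ and $x_i'$ are unit vectors,

$$(x_i'-x_i)^T(\lambda_i'x_i'-\lambda_ix_i)=\tfrac12(\lambda_i+\lambda_i')\,r_i^2 .$$

Thus (2) and the Cauchy–Schwarz inequality give the Kato-type inequality

$$\dot r\le\big(A-\tfrac12(\Lambda+\Lambda')\big)r\quad\text{almost everywhere.}$$

Define $s=\mathbf 1^Tv'\le1$, $p=v'^T(X'-X)\eta$ and $q=v'^Tr$. Since $X'$ is exceptional, $v'^TX'=0$, so $p=-v'^Tu$. Differentiating,

$$\dot p=-v'^T(\Lambda'-\Lambda)u,\qquad \dot q\le\tfrac12v'^T(\Lambda'-\Lambda)r .$$

Together with Lemma 2.1, this yields

$$|p|\le s\bar u,\qquad q\ge\kappa s\bar r,\qquad |\dot p|\le\ell s\bar r\bar u,\qquad \dot q\le\tfrac12\ell\bar rq .$$

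As long as $q\le4p$, we have $\kappa s\bar r\le4p\le4s\bar u$, and therefore

$$|\dot p|\le\frac{4\ell}{\kappa}\bar u\,p,\qquad \dot q\le\frac{2\ell}{\kappa}\bar u\,q .$$

By Lemma 3.2, if $t_0$ is large then $(6\ell/\kappa)\int_{t_0}^\infty\bar u\,dt<\ln2$ for every unit $\eta\in\mathcal N$. This condition does not involve $X'$. By (3), $0<q(t_0)\le2p(t_0)$. Hence $q/p$ never reaches $4$, and $p(t)\ge p(t_0)/2>0$ for all $t\ge t_0$. This contradicts $|p|\le\bar u\to0$. ∎

We can now state the main result for even rings.

**Theorem 4.3.** *Let $\mathcal G$ be an even ring, a path or $K_{1,3}$, and let $d\ge2$. For all admissible gains, $\mathcal M_e$ is almost globally asymptotically stable. More precisely, there is a closed set $\mathcal B\subset(\mathcal S^d)^n$ with*

$$\dim_H\mathcal B\le nd-(d-1)$$

*such that every trajectory starting outside $\mathcal B$ converges exponentially to a point of $\mathcal M_e$.*

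*Proof.* Let $\mathcal B$ be the set of initial states of exceptional trajectories. It is closed by Lemma 4.1(b). Take $X(0)\in\mathcal B$. Choose $t_0$ as in Lemma 4.2, and so large that $|\eta^Tx_i(t_0)|\le\frac12$ for all $i$ and all unit $\eta\in\mathcal N$.

The vectors $(P_1\eta,\dots,P_n\eta)$ with $\eta\in\mathcal N$ form a subspace of the tangent space at $X(t_0)$, of dimension at least $d-1$. For unit $\eta$,

$$\eta^TP_i\eta=\|P_i\eta\|^2>\tfrac12\|P_i\eta\|\quad\text{for all }i.$$

So any secant whose direction is close enough to such a vector satisfies (3). By Lemma 4.2, the image of $\mathcal B$ under the time-$t_0$ map avoids $d-1$ directions at $X(t_0)$. Hence $\mathcal B$ avoids $d-1$ directions at $X(0)$. Lemmas 2.2 and 4.1 complete the proof. ∎

For reduced attitudes, the list of graphs cannot be enlarged.

**Theorem 4.4.** *Let $d=2$ and let $\mathcal G$ be connected and bipartite. Then $\mathcal M_e$ is almost globally asymptotically stable for all admissible gains if and only if $\mathcal G$ is a ring, a path or $K_{1,3}$. On any other such graph, there are periodic piecewise constant gains, positive in both directions of every edge, for which a nonempty open set of initial states is exceptional.*

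*Proof.* Sufficiency is Theorem 4.3. Any other connected bipartite graph has at least five vertices and a vertex $o$ of degree at least three. After relabelling, $o$ is adjacent to $1,2,3$, and a further vertex $4$ is adjacent to $o$ or to $3$. We construct an attracting periodic motion of $x_1,\dots,x_4$.

Call this quadruple *enclosing* if the origin is interior to its convex hull. Any three of its vectors are then linearly independent. A *move* $i\to j$ slides $x_i$ along the arc towards $x_j$, changing their angle from $\alpha$ to $f(\alpha)$. We use moves only within the pairs $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ and $\{3,4\}$.

*Step 1: two kinds of move.* If $a_{ij}=1$ is the only nonzero gain, then in time $t$ the flow multiplies $\tan(\alpha/2)$ by $e^{-t}$. Call this a *plain move*. It satisfies $f'(\alpha)=\sin f(\alpha)/\sin\alpha$.

Next, let $y$ be the point that a plain move $i\to j$ would produce, and let $x_i$ flow towards $y$. Choose the two durations so that, at the reference angle $\alpha=\pi-\beta$, the point $y$ is at angle $2\beta$ from $x_j$ and $f(\alpha)=\pi-\beta'$. The chain rule gives

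$$f'(\pi-\beta)=2\cos\beta+(1-2\cos\beta)\,\frac{\sin(\beta'+2\beta)}{\sin3\beta}.$$

This equals $1$ at $\beta'=\beta$. At $\beta'=5\beta$ it tends to $-1/3$ as $\beta\to0$. So for small $\beta$ it vanishes at some $\beta'\in(\beta,5\beta)$. Appending a plain move, we obtain a move that multiplies the reference distance from $x_i$ to $-x_j$ by five and has $f'=0$ at the reference angle. Call it a *reset*.

*Step 2: removing all perturbations.* Let $\varpi(p)=(\delta p,1)/\|(\delta p,1)\|$ for $p\in\mathbb R^2$ and small $\delta>0$. Write $x_i=(-1)^i\varpi(p_i)$. A move $i\to j$ slides $p_i$ along a line, towards $p_j$ if $i-j$ is even and away from $p_j$ otherwise. Start from

$$p_1=(1.8,\,0.2),\quad p_2=(2,0),\quad p_3=(3.6,\,0),\quad p_4=(9.88,\,0.24),$$

and perform the following moves.

| No. | Move | New position as $\delta\to0$ |
|---|---|---|
| 1 | reset $3\to2$ | $p_3=(10,0)$ |
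| 2 | reset $1\to2$ | $p_1=(1,1)$ |
| 3 | plain $2\to3$ | $p_2=(0,0)$ |
| 4 | reset $1\to2$ | $p_1=(5,5)$ |
| 5 | reset $4\to3$ | $p_4=(9.4,\,1.2)$ |
| 6 | plain $3\to1$ | $p_3=(9,1)$ |
| 7 | reset $4\to3$ | $p_4=(11,2)$ |

Move 3 is stopped when the great circle through $x_1,x_2$ has turned by exactly a right angle at $x_1$. Move 6 is stopped when the great circle through $x_4,x_3$ has turned by a right angle at $x_4$. Spherical angles and rescaled distances tend to planar ones as $\delta\to0$, and the stopping conditions are transversal. This gives the last column.

The final segments $[p_1,p_3]$ and $[p_2,p_4]$ cross at interior points. So the final quadruple is enclosing for small $\delta$. Fix such a $\delta$, and freeze all durations at their reference values.

Now follow an infinitesimal perturbation of the initial quadruple. After move 1, the angle between $x_2$ and $x_3$ is unperturbed. Subtracting an infinitesimal rotation, we may assume that $x_2$ and $x_3$ are unperturbed.

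After move 2, the perturbation of $x_1$ is orthogonal to the great circle through $x_1,x_2$. After move 3 it is therefore tangent to the new great circle through $x_1,x_2$, and move 4 annihilates it. Moves 5–7 annihilate the perturbation of $x_4$ in the same way. Thus every perturbation is mapped to an infinitesimal rotation.

*Step 3: returning to the start.* Scale an enclosing quadruple to vectors $y_i$, positive multiples of $x_i$, with $\sum_i y_i=0$. A move $i\to j$ between enclosing quadruples is the same as a *transfer*

$$y_i\leftarrow y_i+sy_j,\qquad y_j\leftarrow(1-s)y_j,\qquad 0<s<1.$$

If the result of a move is enclosing, so was the quadruple before it. Hence all moves in Step 2 are transfers.

Transfers act on the invertible matrix with rows $y_1,y_2,y_4$ by left multiplication with elements of $GL_3^+(\mathbb R)$. Let $\Sigma$ be the semigroup generated by these elements and the positive scalars. We claim that $\Sigma=GL_3^+(\mathbb R)$.

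The moves $3\to j$ rescale single rows, so $\Sigma$ contains all positive diagonal matrices. Combined with these, the moves $i\to3$ replace any row by a positive multiple of itself minus arbitrary positive multiples of the other two. Doing this to each row in turn gives an injective continuous nine-parameter family. So $\Sigma$ contains a nonempty open set $U$.

It also follows that the closure $\bar\Sigma$ contains all shears $I-sE_{kl}$ with $s>0$, $k\neq l$, where the $E_{kl}$ are the matrix units. Moves within $\{1,2\}$ supply $I+sE_{12}$ and $I+sE_{21}$. So $\bar\Sigma$ contains $SL_2(\mathbb R)$ in the upper block, and in particular $\operatorname{diag}(-1,-1,1)$. Conjugating by this matrix gives all remaining shears. Thus $\Sigma$ is dense. For any $g\in GL_3^+(\mathbb R)$ the open set $gU^{-1}$ meets $\Sigma$, so $g\in\Sigma$. This proves the claim.

Consequently, finitely many plain moves lead from the final quadruple of Step 2 exactly back to the initial one.

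*Step 4: realization on $\mathcal G$.* Allow, for the moment, flows of infinite duration along an edge. Such a flow *copies* one state onto a neighbour, provided the two are not antipodal. Begin by copying $x_3$ onto $o$.

If $i$ and $j$ are both adjacent to $o$, use $o$ as a relay. Copy $x_i$ onto $o$ and let $o$ flow towards $j$. Then let $i$ flow towards $o$, for infinite time in the case of a plain move. Finally copy $x_3$ onto $o$ again. For the pair $\{3,4\}$, when $4$ is not adjacent to $o$, exchange the roles of the vertices $o$ and $3$.

After all moves of Steps 2 and 3, let the remaining vertices copy their parents, in order, along a spanning tree that extends the tree on $o,1,2,3,4$. The resulting map $\mathcal F$ has a fixed point $X^*$ containing the initial quadruple. No copy along the way involves antipodal states. Indeed, the relay always lies on an arc between two members of an enclosing quadruple, and the remaining vertices receive their old values.

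Hence $\mathcal F$ is smooth near the orbit $\mathcal O$ of $X^*$ under common rotations, and it commutes with rotations. By Step 2, its derivative at $X^*$ has range tangent to $\mathcal O$. Therefore

$$\operatorname{dist}(\mathcal F(X),\mathcal O)\le C\operatorname{dist}(X,\mathcal O)^2$$

near $\mathcal O$. So $\mathcal F$ maps a small compact neighbourhood $\mathcal U$ of $\mathcal O$, disjoint from the consensus set, into its interior.

This property survives uniformly small changes of $\mathcal F$. Replace the infinite durations by large finite ones, and then add a sufficiently small positive constant to the gains in both directions of every edge. Repeated periodically, these gains are admissible, and every trajectory starting in $\mathcal U$ returns to $\mathcal U$ after each period. ∎

**Remark 4.5.** The proof of Lemma 3.2 also covers odd rings with $A\ge0$. Hence the proof of Theorem 4.3 gives almost global consensus for the attractive protocol on every ring, of either parity, with arbitrary admissible gains.

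## 5. Cyclic formation

In this section $\mathcal G$ is an odd ring, so $x_{i+n}=-x_i$. Given positive constants $\sigma_1,\dots,\sigma_n$, call the gains *compatible* with $\sigma$ if there is a function $c$ such that

$$a_i(t)\sigma_i-b_i(t)\sigma_{i-1}=c(t)\quad\text{for all } i \text{ and almost all }t.\tag{4}$$

Let $\mathcal M_\sigma$ be the set of minimizers of

$$V=\sum_i\sigma_i^{-1}\Gamma_i^T\Gamma_{i+1}=-\sum_i\sigma_i^{-1}x_i^Tx_{i+1}.$$

Let $\phi_i\in[0,\pi]$ be the angle between $x_i$ and $x_{i+1}$. Define the skew-symmetric matrices

$$J_i=\sigma_i^{-1}(x_{i+1}x_i^T-x_ix_{i+1}^T),$$

which are $n$-periodic in $i$. The components of $-\nabla V$ are $g_i=P_i(\sigma_i^{-1}x_{i+1}+\sigma_{i-1}^{-1}x_{i-1})$. Direct calculation gives

$$g_i=(J_i-J_{i-1})x_i,\qquad J_i-J_{i-1}=g_ix_i^T-x_ig_i^T,\qquad \|J_ix_i\|=\|J_ix_{i+1}\|=\frac{\sin\phi_i}{\sigma_i}.\tag{5}$$

We first classify the critical points of $V$. Using a direction orthogonal to a rank-deficient configuration is a familiar device in low-rank optimization [5].

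**Lemma 5.1.** *(i) Suppose that $\sigma_j<\sum_{i\ne j}\sigma_i$ for all $j$. Then $\mathcal M_\sigma$ is a single orbit of $O(d+1)$, and the Hessian of $V$ is positive definite transversally to it. In this formation the agents lie on a great circle, and $\Gamma_{i+1}$ is obtained from $\Gamma_i$ by turning through $\pi-\phi_i$. Here $2\phi_i$ are the central angles of the convex polygon with sides $\sigma_i$ inscribed in a circle. If $\varrho$ is the radius of that circle, then $\sigma_i=2\varrho\sin\phi_i$ and $\sum_i\phi_i=\pi$.*

*(ii) Suppose that $\sigma_j\ge\sum_{i\ne j}\sigma_i$ for some $j$. Then $\mathcal M_\sigma$ consists of the states with $\Gamma_j=\Gamma_{j+1}$ and all other neighbours antipodal.*

*(iii) At every critical point outside $\mathcal M_\sigma$, the Hessian of $V$ has at least $d$ negative eigenvalues.*

*Proof.* Let $X$ be critical. By (5), all $J_i$ are equal, so $\sin\phi_i=\chi\sigma_i$ for some $\chi\ge0$. Define a symmetric matrix $S$ by

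$$z^TSz=\sum_i\sigma_i^{-1}\big[\cos\phi_i\,(z_i^2+z_{i+1}^2)-2z_iz_{i+1}\big],\qquad z_{n+1}=-z_1 .$$

Criticality means $SX=0$. For every state $X'$ we then have

$$V(X')-V(X)=\tfrac12\operatorname{tr}(X'^TSX').$$

So $X$ is a global minimizer if $S$ is positive semidefinite. The Hessian at $X$ is $\operatorname{tr}(\Xi^TS\Xi)$ on tangent vectors $\Xi$. If $\eta$ is orthogonal to all $x_i$, then $z\eta^T$ is tangent for every $z$. Hence each negative eigenvalue of $S$ contributes $d+1-\operatorname{rank}X$ negative directions.

*Case 1: $\chi>0$.* All $x_i$ lie in the plane given by the range of $J_1$. Each $x_{i+1}$ is $x_i$ turned through $\phi_i\in(0,\pi)$ in a fixed sense. So $L=\sum_i\phi_i$ is an odd multiple of $\pi$.

On an interval of length $\phi<\pi$, the minimum of $\int(f'^2-f^2)$ with end values $z,z'$ is $[\cos\phi\,(z^2+z'^2)-2zz']/\sin\phi$. Therefore

$$z^TSz=\chi\min_f\int_0^L(f'^2-f^2)\,ds,$$

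where $f(\phi_1+\dots+\phi_{i-1})=z_i$ for all $i$ and $f(L)=-f(0)$.

If $L\ge3\pi$, the integral is negative definite on the span of $\cos(\pi s/L)$ and $\sin(\pi s/L)$. So $S$ has at least two negative eigenvalues, and the Hessian has at least $2(d-1)\ge d$.

If $L=\pi$, Wirtinger's inequality shows that $S$ is positive semidefinite, with kernel equal to the column space of $X$. So $X$ is a minimizer. Every other minimizer, and every null vector of the Hessian, has components $Gx_i$ for some matrix $G$.

The vectors $x_1,x_2,x_3$ are pairwise non-parallel, so a quadratic form on their plane that vanishes at all three is zero. For a minimizer, $\|Gx_i\|=1$ thus forces $G$ to be isometric on the plane. For a null vector, $x_i^TGx_i=0$ forces $G$ to agree on the plane with a skew-symmetric matrix. Finally, the $\sigma_i$ are the chords with central angles $2\phi_i$ in a circle of radius $\varrho=1/(2\chi)$. So both the hypothesis and the conclusion of (i) hold.

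*Case 2: $\chi=0$.* Now $x_i=\pm x_1$, and an odd number of the $\phi_i$ equal $\pi$. Substituting $z_i=(x_i^Tx_1)\zeta_i$, with $\zeta_{n+1}=\zeta_1$, gives

$$z^TSz=\sum_i\sigma_i^{-1}\cos\phi_i\,(\zeta_{i+1}-\zeta_i)^2 .$$

The increments are arbitrary subject to having sum zero. If two of the $\phi_i$ equal $\pi$, this form takes negative values. If only $\phi_j=\pi$, the Cauchy–Schwarz inequality shows that it is semidefinite exactly when $\sigma_j\ge\sum_{i\ne j}\sigma_i$. So either $X$ is a minimizer as described in (ii), or the Hessian has at least $d$ negative eigenvalues.

A minimizer exists, and the hypotheses of (i) and (ii) are complementary. The lemma follows. ∎

For $\sigma=\mathbf 1$ we have $\phi_i=\pi/n$, so $\mathcal M_\sigma=\mathcal M_o$. Next we remove the rotation caused by non-reciprocity. Given a trajectory, solve $\dot R=c(t)J_0(X)R$ with $R(0)=I$. Put $y_i=R^Tx_i$, and let $Y$ be the corresponding state.

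**Lemma 5.2.** *Let the gains be admissible and compatible with $\sigma$. Then $Y$ solves an equation whose vector field is a combination of fixed smooth fields with bounded measurable coefficients. Along its solutions $V$ is nonincreasing, and there are constants $\mu,C>0$, independent of $t$ and the solution, such that*

$$V(Y(t))-V(Y(t+T))\ge\mu\|\nabla V(Y(t))\|^2,\qquad \int_t^{t+T}\|\dot Y\|\le C\|\nabla V(Y(t))\|.\tag{6}$$

*Proof.* Let $m_i=(a_i\sigma_i+b_i\sigma_{i-1})/2$, so that $|c|\le2m_i$ for all $i$. By (4),

$$\dot x_i=a_i\sigma_iJ_ix_i-b_i\sigma_{i-1}J_{i-1}x_i=m_ig_i+\tfrac c2(J_i+J_{i-1})x_i .$$

Using (5),

$$\dot V=-\sum_im_i\|g_i\|^2-\frac c2\sum_i\big(\|J_ix_i\|^2-\|J_{i-1}x_i\|^2\big)=-\sum_im_i\|g_i\|^2,$$

because the second sum telescopes. The same identity holds along $Y$, since $V$ is rotation invariant. With $g_i$ and $J_i$ evaluated at $Y$,

$$\dot y_i=m_ig_i+\tfrac c2(J_i+J_{i-1}-2J_0)y_i .$$

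By (5), $\|J_i-J_0\|\le\sum_j\|g_j\|$. Hence

$$\|\dot Y\|\le C\sum_jm_j\|g_j\|\le C\|\nabla V\|.$$

As $\nabla V$ is Lipschitz, Grönwall's inequality gives the second bound in (6).

Let $D=V(Y(t))-V(Y(t+T))$. The Cauchy–Schwarz inequality bounds both $\int_t^{t+T}m_i\|g_i\|$ and $\int_t^{t+T}\|\dot Y\|$ by $C\sqrt D$. Therefore $\|g_i(t)\|\le\|g_i(s)\|+C\sqrt D$ for $s\in[t,t+T]$. Multiply by $m_i(s)$ and integrate. Admissibility gives $\int_t^{t+T}m_i\ge\frac\varepsilon2\min_j\sigma_j$, so $\|g_i(t)\|\le C\sqrt D$. This is the first bound. ∎

**Theorem 5.3.** *Let $\mathcal G$ be an odd ring, let $d\ge2$, and let the gains be admissible and compatible with $\sigma$. Then $\mathcal M_\sigma$ is almost globally asymptotically stable. It attracts every initial state outside a closed set $\mathcal B$ with*

$$\dim_H\mathcal B\le nd-d .$$

*In case (i) of Lemma 5.1 the convergence is exponential. The agents then approach a fixed great circle, along which they rotate with common angular velocity $c(t)/(2\varrho)$, up to exponentially small errors.*

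*Proof.* Uniform stability follows because $V$ is nonincreasing.

We first show that $Y(t)$ converges, following the argument of [1]. Let $Y_k=Y(kT)$ and $V(Y_k)\downarrow V_*$. We use the Łojasiewicz inequality [7]: for an analytic function $V$ on a compact analytic manifold and any value $V_*$, there is $\vartheta\in(0,1)$ such that $|V-V_*|^\vartheta\le C\|\nabla V\|$ wherever $|V-V_*|$ is small enough. With (6) and concavity, this gives for large $k$

$$\|\nabla V(Y_k)\|\le C\big[(V(Y_k)-V_*)^{1-\vartheta}-(V(Y_{k+1})-V_*)^{1-\vartheta}\big].$$

Summing and using (6) again, we see that $Y$ has finite length and converges to a critical point. The Łojasiewicz inequality also shows that $\min V$ is an isolated critical value. So the basin of $\mathcal M_\sigma$ is open, and its complement $\mathcal B$ is closed.

Next we bound the dimension of $\mathcal B$. Take a critical point outside $\mathcal M_\sigma$, with Hessian $H$, and use normal coordinates $\xi$ centred there. Let $f_k$ be the map $Y_k\mapsto Y_{k+1}$. It fixes $0$, and its first and second derivatives are bounded uniformly in $k$. Put $D_k=Df_k(0)$ and $Q(\xi)=\xi^TH\xi$. The leading terms of (6) at $0$ give

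$$Q(D_k\xi)\le Q(\xi)-2\mu\|H\xi\|^2,\qquad \|D_k\xi-\xi\|\le C\|H\xi\| .$$

Let $\nu$ be the smallest modulus of a nonzero eigenvalue of $H$. For $0<\delta<\nu$, put $Q_\delta(\xi)=Q(\xi)+\delta\|\xi\|^2$. If $Q_\delta(\xi)\le0$, then $\delta\|\xi\|^2\le-Q(\xi)\le\|H\xi\|^2/\nu$. For such $\xi$, and $\delta$ small enough,

$$Q_\delta(D_k\xi)-Q_\delta(\xi)\le\big(-2\mu+2C\sqrt{\delta/\nu}+C^2\delta\big)\|H\xi\|^2\le-\mu\nu\delta\|\xi\|^2 .$$

Now let $U$ be a small open ball about $0$. If two orbits stay in $U$, their difference satisfies $\Delta_{k+1}=D_k\Delta_k+O(\operatorname{diam}(U)\|\Delta_k\|)$, uniformly in $k$. For $U$ small enough, it follows that

$$Q_\delta(\Delta_k)\le0\quad\Longrightarrow\quad Q_\delta(\Delta_{k+1})\le Q_\delta(\Delta_k)-\tfrac12\mu\nu\delta\|\Delta_k\|^2 .$$

Since $\|\Delta\|^2\ge|Q_\delta(\Delta)|/C$, a nonzero difference with $Q_\delta\le0$ would force $Q_\delta(\Delta_k)\to-\infty$. This is impossible within $U$.

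Let $\mathcal B_{U,k}$ be the set of states at time $kT$ whose orbits stay in $U$ from then on. We have shown that $Q_\delta\ge0$ on all its limit directions. But $Q_\delta$ is negative definite on the negative eigenspace of $H$, which has dimension at least $d$. Lemma 2.2 gives $\dim_H\mathcal B_{U,k}\le nd-d$.

Countably many balls $U$ cover the critical points outside $\mathcal M_\sigma$. Since every $Y(t)$ converges and $Y(0)=X(0)$, the set $\mathcal B$ is covered by countably many diffeomorphic images of the sets $\mathcal B_{U,k}$. This proves the bound.

Finally, in case (i), transversal nondegeneracy gives $V-\min V\le C\|\nabla V\|^2$ near $\mathcal M_\sigma$. By (6), $Y$ converges exponentially, and so $J_0(Y)$ converges exponentially to some $J_*$. Since $\dot R=cRJ_0(Y)$, the derivative

$$\frac d{dt}(RJ_*R^T)=cR\,\big(J_0(Y)J_*-J_*J_0(Y)\big)R^T$$

is exponentially small. So $RJ_*R^T$ converges exponentially to a skew-symmetric matrix $\Omega$ of rank two and operator norm $1/(2\varrho)$. The $x_i$ approach the range of $\Omega$, and $\dot x_i=c(t)\Omega x_i+O(e^{-\gamma t})$. ∎

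**Corollary 5.4.** *Let $\mathcal G$ be an odd ring and $d\ge2$.*

*(a) For admissible gains, the following are equivalent: $\mathcal M_o$ is invariant; $a_i(t)-b_i(t)$ is independent of $i$ for almost all $t$; $\mathcal M_o$ is almost globally asymptotically stable.*

*(b) For arbitrary constant gains $a_i>0$, $b_i\ge0$, Theorem 5.3 applies with*

$$\sigma_i=\sum_{k=0}^{n-1}\frac1{a_{i-k}}\prod_{j=0}^{k-1}\frac{b_{i-j}}{a_{i-j}},\qquad c=1-\prod_{i=1}^n\frac{b_i}{a_i}.$$

*Proof.* (a) On $\mathcal M_o$, agent $i$ moves along the great circle with angular velocity $(a_i-b_i)\sin(\pi/n)$. So invariance implies the second condition. That condition is (4) with $\sigma=\mathbf 1$, and Theorem 5.3 gives the third. Stability implies invariance.

(b) In $\sigma_i-(b_i/a_i)\sigma_{i-1}$ all terms cancel except $c/a_i$, which gives (4). ∎

**Remark 5.5.** Both dimension bounds are attained by the undirected ring with unit gains. This is a gradient flow, so the stable manifold of a transversally nondegenerate critical manifold has codimension equal to its index.

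For even $n\ge6$, place the $x_i$ at consecutive vertices of a regular $n$-gon on a great circle. Along the circle the Hessian is $\cos(2\pi/n)\sum_i(\xi_{i+1}-\xi_i)^2$. In each of the $d-1$ normal directions its eigenvalues are $2\cos(2\pi/n)-2\cos(2\pi l/n)$, $l=0,\dots,n-1$. The kernel consists of infinitesimal rotations, and the index is $d-1$.

For odd $n$, take Case 2 of Lemma 5.1 with exactly one $\phi_j=\pi$. Then $S$ has one negative eigenvalue and a one-dimensional kernel, so the critical manifold is nondegenerate of index $d$.

## 6. Examples

For the directed ring of [15], take $\sigma=\mathbf 1$ and $c=1$. Almost every trajectory converges exponentially to $\mathcal M_e$ or $\mathcal M_o$, according to parity. In the odd case the limiting speed is $1/(2\varrho)=\sin(\pi/n)$, in agreement with [15].

Almost global convergence persists under arbitrary measurable switching among the directed ring, its reverse and the undirected ring. It also holds if the agents take turns of fixed length, with only the active agent using $a_i=b_i=1$.

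For unequal gains, take the directed triangle with $(a_1,a_2,a_3)=(1/3,1/4,1/5)$, so that $\sigma=(3,4,5)$. From almost all initial states, the angles between neighbouring attitudes tend to $\pi-\arcsin\frac35$, $\pi-\arcsin\frac45$ and $\pi/2$, and the formation rotates at speed $1/5$. If $a_3$ is lowered to any positive value at most $1/7$, the limiting formation becomes $\Gamma_1=\Gamma_3=-\Gamma_2$.

## 7. Conclusions

The antipodal and cyclic formations of [15] are almost globally asymptotically stable on directed as well as undirected rings. This remains true for all admissible time-varying gains that leave the formation invariant, which is no restriction for even rings. On the 2-sphere, rings are the only connected bipartite graphs containing a cycle for which the antipodal formation has this robustness.

Three questions are not settled here. The first is whether uniform strong connectivity can be weakened to the uniform existence of a rooted spanning tree. The second concerns odd rings whose time-varying gains are compatible with no $\sigma$, for which we prove only convergence to a great circle. The third is the complete list of graphs in Theorem 4.4 when $d\ge3$.

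## Appendix A. Proofs

### A.1 Proof of Lemma 2.1

Let $\Phi(t,s)$, $t\ge s$, be the transition matrix. Since $K+MI\ge0$, the Peano–Baker series gives $\Phi\ge0$ and

$$\Phi_{ii}(t,s)\ge e^{-M(t-s)},\qquad \Phi_{ij}(t,s)\ge e^{-M(t-s)}\int_s^tK_{ij}\quad(i\ne j).$$

By strong connectivity, each further factor $\Phi(t+T,t)$ enlarges the set of uniformly positive entries in a row, until the row is full. So, with $\tau=NT$, all entries of $\Phi(t+\tau,t)$ lie between two positive constants. In particular the ratios $h_i/h_j$ are bounded.

The matrices

$$\Pi(t,s)=\operatorname{diag}(h(t))^{-1}\,\Phi(t,s)\operatorname{diag}(h(s))$$

are row stochastic, and the entries of $\Pi(t+\tau,t)$ are bounded below. Each such factor contracts the oscillation of a vector by a fixed ratio. Hence $\Pi(t,s)=\mathbf 1w(s)^T+O(e^{-\gamma(t-s)})$ for a probability vector $w(s)$.

We have $w(s)^T=w(t)^T\Pi(t,s)$, so the entries of $w$ are bounded below. Then $v_i=w_i/h_i$ solves the adjoint equation and satisfies both displayed estimates. Finally, $v^Th=1$ gives $\|v\|\|h\|\le1/\kappa$, which yields the last assertion. ∎

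### A.2 Proof of Lemma 2.2

Work in a chart. The limit directions at $p\in\mathcal B$ form a compact set. So there is a rational $(N-m)\times N$ matrix $B$ whose kernel contains none of them. Hence, for some integer $j$,

$$\|p'-p\|\le j\|B(p'-p)\|\quad\text{for all }p'\in\mathcal B\text{ with }\|p'-p\|<1/j .$$

Split $\mathcal B$ into countably many pieces, each with a common pair $(B,j)$ and diameter less than $1/j$. Each piece is a Lipschitz image of a subset of $\mathbb R^{N-m}$. ∎

### A.3 Proof of Lemma 3.2

Fix a trajectory, put $K=A-\Lambda$, and consider the linear system $\dot z=Kz$. For any $k$ solutions, the $k\times k$ minors, which are the coordinates of $z_1\wedge\dots\wedge z_k$, satisfy a linear system with bounded coefficients. Call $k\in\{1,\dots,n-1\}$ *good* if this system is uniformly cooperative, possibly after changing the signs of some coordinates. Declare $0$ and $n$ good as well.

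*Step 1: consecutive good numbers differ by at most two.* The minor with row set $I$ is coupled to the minor with row set $I\setminus\{i\}\cup\{j\}$, for $i\in I$ and $j\notin I$, through the coefficient $\pm A_{ij}$. On a ring or path the sign is $+$, except that $A_{1n}$ and $A_{n1}$ acquire the factor $(-1)^{k-1}$. So all these coefficients are nonnegative in the following cases:

- for every $k$ on a path;
- for odd $k$ on a ring with nonnegative corner entries;
- for even $k$ on a ring with nonpositive corner entries.

The coupling graph describes $k$ indistinguishable tokens moving to vacant vertices. It is strongly connected whenever the underlying digraph is. Indeed, to replace $i\in I$ by $j\notin I$, take a simple directed path from $i$ to $j$. Advance the last token on it to $j$, and then advance each earlier token to the place vacated by the next. So the listed values of $k$ are good.

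For $K_{1,3}$, the value $k=1$ is good. For $k=3$, the cofactors solve the system with matrix $(\operatorname{tr}K)I-K^T$. Changing the sign of the central coordinate makes this uniformly cooperative, so $k=3$ is good.

*Step 2: exponential separation.* We show that for each good $k$ there is a subspace $F_k\subset\mathbb R^n$ of codimension $k$ such that solutions $y,z$ with $y(0)\in F_k$ and $z(0)\notin F_k$ satisfy

$$\|y(t)\|\le Ce^{-\gamma t}\|z(t)\|.\tag{7}$$

Here $C$ may depend on the two solutions. For $k=0$ and $k=n$ this is trivial.

Otherwise, apply Lemma 2.1 to the system of minors, and regard its adjoint solution $v(t)$ as an alternating $k$-form. Its value on any $k$ solutions is constant in time. By Lemma 2.1, $v(0)$ is a limit of multiples of a row of the $k$th compound of the transition matrix. Such rows are decomposable forms, and these form a closed cone. So $v(0)=\ell_1\wedge\dots\wedge\ell_k$ with independent linear forms $\ell_j$. Put $F_k=\bigcap_j\ker\ell_j$.

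Given $y$ and $z=z_1$ as above, choose solutions $z_2,\dots,z_k$ with $v(z_1,\dots,z_k)=1$. The form $v(t)$ vanishes whenever one of its arguments is $y(t)$. Consider the contraction

$$z_0\wedge\dots\wedge z_k\ \longmapsto\ \sum_{j=0}^k(-1)^j\,v(z_0,\dots,z_{j-1},z_{j+1},\dots,z_k)\,z_j .$$

It is a linear map of norm at most $C\|v\|$, and it sends $y\wedge z_1\wedge\dots\wedge z_k$ to $y$. Therefore

$$\|y(t)\|\le C\,\|z(t)\|\,\|v(t)\|\,\|(y\wedge z_2\wedge\dots\wedge z_k)(t)\| .$$

Since $v(y,z_2,\dots,z_k)=0$, the last assertion of Lemma 2.1 gives (7).

*Step 3: conclusion.* If $k<l$ are good, then $F_l\subset F_k$. Otherwise there would be vectors in both $F_l\setminus F_k$ and $F_k\setminus F_l$. By (7), each of the two corresponding solutions would be exponentially smaller than the other, which is impossible.

Let $k$ be the largest good number such that $F_k$ contains the columns of $X(0)$. Since $X(0)\ne0$, we have $k<n$. Let $l\le k+2$ be the next good number, and put

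$$\mathcal N=\{\eta: X(0)\eta\in F_l\}.$$

This subspace has codimension at most two in $\mathbb R^{d+1}$. Some column $z$ of $X$ starts outside $F_l$, and $\|z(t)\|\le\sqrt n$ because the rows of $X$ are unit vectors. Applying (7) to $y=X\eta$, for $\eta$ in a basis of $\mathcal N$, proves the lemma. ∎
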